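# A short proof of the uniform quenched invariance principle for one-dimensional random conductances with unbounded jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallesco and Popov proved that the quenched invariance principle for a random walk among ergodic long-range conductances on $\mathbb Z$ holds uniformly over starting points in $[-H\sqrt n,H\sqrt n]$. We give a short, self-contained proof. The hypotheses of the martingale central limit theorem are laws of large numbers, and these survive a restart at a random time of order $n$. So it suffices to show that the walk from the origin hits the desired starting point in time $O(n)$ with probability bounded away from zero. The proof needs only two moment conditions, in place of the original pointwise bounds.

## 1. Introduction

Let $\omega=(\omega_{x,y})_{x,y\in\mathbb Z}$ be a symmetric array of nonnegative random conductances. Assume that its law $\mathbb P$ is stationary and ergodic under the shifts $(\theta_z\omega)_{x,y}=\omega_{x+z,y+z}$, and that

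$$\mathbb E\sum_{y}(1+y^2)\,\omega_{0,y}<\infty,\qquad \mathbb E\big[1/\omega_{0,1}\big]<\infty. \tag{M}$$

Put $C_x=\sum_y\omega_{x,y}$. Under $P^x_\omega$, let $(X_k)$ be the Markov chain started at $x$ with transition probabilities $p_\omega(x,y)=\omega_{x,y}/C_x$. Given $\sigma>0$, let $Z^n\in C(\mathbb R_+)$ be the polygonal interpolation of

$$k/n\mapsto \frac{X_k-X_0}{\sigma\sqrt n}.$$

The space $C(\mathbb R_+)$ carries the topology of locally uniform convergence, and $W$ denotes standard Brownian motion.

**Theorem 1.** *Assume (M). There is a constant $\sigma\in(0,\infty)$ such that the following holds for $\mathbb P$-a.e. $\omega$. For every sequence of integers $x_n=O(\sqrt n)$, the law of $Z^n$ under $P^{x_n}_\omega$ converges weakly to the law of $W$.*

**Corollary 2.** *Assume (M). For $\mathbb P$-a.e. $\omega$ the following hold for all $H>0$, with suprema and infima taken over the integers $|x|\le H\sqrt n$.*

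- *(i), (ii) For every bounded continuous $F:C(\mathbb R_+)\to\mathbb R$, and in particular every bounded uniformly continuous $F$,*
$$\lim_n\sup_x\big|E^0_{\theta_x\omega}F(Z^n)-EF(W)\big|=0.$$
- *(iii) For every closed set $B$, $\ \limsup_n\sup_x P^0_{\theta_x\omega}[Z^n\in B]\le P[W\in B]$.*
- *(iv) For every open set $G$, $\ \liminf_n\inf_x P^0_{\theta_x\omega}[Z^n\in G]\ge P[W\in G]$.*
- *(v) For every Borel set $A$ with $P[W\in\partial A]=0$,*
$$\lim_n\sup_x\big|P^0_{\theta_x\omega}[Z^n\in A]-P[W\in A]\big|=0.$$

*Proof.* The process $Z^n$ has the same law under $P^0_{\theta_x\omega}$ as under $P^x_\omega$. Each supremum or infimum is over a finite set, so it is attained at some $x_n$. Apply Theorem 1 and the portmanteau theorem to this sequence. The exceptional set in Theorem 1 does not depend on the sequence. ∎

### Previous results

Corollary 2 is the main theorem of Gallesco and Popov [8, Theorem 1.2]. They assume that, for some constants $\kappa,K,\beta>0$, almost surely

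$$\omega_{0,1}\ge\kappa\qquad\text{and}\qquad \omega_{0,y}\le \frac{K}{1+y^{3+\beta}}\quad(y\ge0).$$

By symmetry and stationarity, these bounds imply (M).

To my knowledge, theirs is the only published proof. It takes as input the invariance principle from the origin, which is stated there without proof. It then establishes recurrence, a confinement estimate, and uniform tightness of the overshoot on leaving an interval. These are used to bring the walk first to a "nice" site and then to a "good" site, from which convergence is fast. Approximation and separability arguments complete the proof.

For nearest-neighbour models in dimension $d\ge2$, results with moving starting points were proved using heat kernel estimates in [7] and [5]. For a fixed starting point in dimension one, the invariance principle under (M) is known; see [4, Section 2.2].

### What is new

The new ingredient is the two-step argument of Section 3. Instead of bringing the walk from $x_n$ to a good site, we let the walk from the origin come to $x_n$. This needs no overshoot estimate, no classification of sites, and no heat kernel or regularity estimate.

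The argument proves the invariance principle from the origin along the way. It also weakens the hypotheses of [8] to (M), which allows degenerate nearest-neighbour conductances and arbitrarily long edges of conductance one.

### Tools

No result of [8] is used. We use standard textbook facts, including Birkhoff's theorem and the formula $1/\pi(z)$ for the mean return time to $z$ of a finite irreducible chain with stationary law $\pi$. We also use the following form of the Lindeberg–Feller theorem; see [6, Theorem 7.7.3] or [9].

**Martingale CLT.** *For each $n$, let $(M^n_k,\mathcal F^n_k)_{k\ge0}$ be a square-integrable martingale with increments $\Delta^n_k=M^n_{k+1}-M^n_k$. Let $\sigma>0$. Suppose that for all $t,\varepsilon>0$, in probability,*

$$\frac1n\sum_{k<\lfloor nt\rfloor}E\big[(\Delta^n_k)^2\mid\mathcal F^n_k\big]\to\sigma^2t,\qquad 
\frac1n\sum_{k<\lfloor nt\rfloor}E\big[(\Delta^n_k)^2\mathbf 1\{|\Delta^n_k|>\varepsilon\sqrt n\}\mid\mathcal F^n_k\big]\to0. \tag{1}$$

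*Then the polygonal interpolation of $k/n\mapsto (M^n_k-M^n_0)/(\sigma\sqrt n)$ converges in law to $W$ in $C(\mathbb R_+)$.*

## 2. Two classical lemmas

The harmonic coordinate and the environment seen from the walk are standard tools; see [10, 11] and the survey [3]. We include proofs for completeness.

A *cocycle* is a measurable real function $\psi=\psi_\omega(x)$ such that, almost surely,

$$\psi_\omega(x+y)-\psi_\omega(x)=\psi_{\theta_x\omega}(y)\qquad\text{for all }x,y\in\mathbb Z.$$

In particular, $\psi(0)=0$ and $\psi(x+1)-\psi(x)=\psi(1)\circ\theta_x$. We identify cocycles that agree almost surely, and put

$$\|\psi\|^2=\mathbb E\sum_y\omega_{0,y}\,\psi(y)^2.$$

**Lemma 3.** *There is a cocycle $\varphi$ with $0<\|\varphi\|<\infty$ such that, almost surely,*

$$\lim_{|x|\to\infty}\frac{\varphi(x)}{x}=1\qquad\text{and}\qquad\sum_y\omega_{0,y}\,\varphi(y)=0.$$

*Proof.* By stationarity and Cauchy–Schwarz, every cocycle satisfies

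$$\mathbb E|\psi(x)|\le|x|\,\mathbb E|\psi(1)|\le |x|\,\mathbb E[1/\omega_{0,1}]^{1/2}\,\|\psi\|.$$

So a Cauchy sequence for $\|\cdot\|$ converges in $L^1(\mathbb P)$, at each $x$, to a cocycle. By Fatou's lemma it also converges in norm. Thus the cocycles of finite norm form a Hilbert space, on which $\psi\mapsto\mathbb E\psi(1)$ is continuous.

By (M), the closed affine subspace $\{\mathbb E\psi(1)=1\}$ contains $\psi(x)=x$. Let $\varphi$ be its element of least norm. Then $\varphi\neq0$, and Birkhoff's theorem for $\theta_1$ and $\theta_{-1}$ gives $\varphi(x)/x\to1$.

For bounded measurable $u$, the cocycle $\psi(y)=u\circ\theta_y-u$ has finite norm and $\mathbb E\psi(1)=0$. It is therefore orthogonal to $\varphi$:

$$0=\mathbb E\sum_y\omega_{0,y}\,\varphi(y)\,(u\circ\theta_y-u)=-2\,\mathbb E\Big[u\sum_y\omega_{0,y}\,\varphi(y)\Big].$$

The second equality holds because replacing $\omega$ by $\theta_{-y}\omega$ turns $\omega_{0,y}\,\varphi(y)\,u\circ\theta_y$ into $-\omega_{0,-y}\,\varphi(-y)\,u$. All sums converge absolutely, since $\mathbb E\sum_y\omega_{0,y}|\varphi(y)|\le(\mathbb EC_0)^{1/2}\|\varphi\|$. As $u$ is arbitrary, the lemma follows. ∎

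Let $\eta_k=\theta_{X_k}\omega$. Let $\mathbb Q$ be the probability measure with density $C_0/\mathbb EC_0$ with respect to $\mathbb P$. The two measures are equivalent.

**Lemma 4.** *Under $\mathbb Q(d\omega)P^0_\omega$, the Markov chain $(\eta_k)$ is stationary. For each $f\in L^1(\mathbb Q)$, almost surely,*

$$\frac1m\sum_{k<m}f(\eta_k)\to\int f\,d\mathbb Q.$$

*Proof.* Stationarity is the identity

$$\mathbb E\sum_y\omega_{0,y}\,f\circ\theta_y=\mathbb E\sum_y\omega_{0,-y}\,f=\mathbb E[C_0f].$$

By Birkhoff's theorem, the averages converge almost surely to a function $Y$ of the sequence $(\eta_k)$. This limit is invariant under time shifts and has mean $\int f\,d\mathbb Q$.

Put $h(\omega)=E^0_\omega Y$. The Markov property and martingale convergence give $h(\eta_k)=E[Y\mid\eta_0,\dots,\eta_k]\to Y$ in $L^1$. By stationarity, $E|h(\eta_k)-Y|$ does not depend on $k$, so it is zero. Hence $h(\eta_0)=Y=h(\eta_1)$ almost surely. Since $p_\omega(0,1)>0$, this gives $h=h\circ\theta_1$ almost surely. By ergodicity $h$ is constant, and so is $Y$. ∎

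## 3. Proof of Theorem 1

As is usual when checking (1) (see for instance [2]), define for $a=0,1,2,\dots$

$$v_a(\omega)=\sum_yp_\omega(0,y)\,\varphi_\omega(y)^2\,\mathbf 1\{|\varphi_\omega(y)|>a\},\qquad \bar v_a=\int v_a\,d\mathbb Q,\qquad V^a_m=\sum_{k<m}v_a(\eta_k).$$

Set $\sigma^2=\bar v_0=\|\varphi\|^2/\mathbb EC_0\in(0,\infty)$. By dominated convergence, $\bar v_a\to0$ as $a\to\infty$.

Almost every $\omega$ has the following three properties.

**(A)** We have $\varphi(x)/x\to1$ as $|x|\to\infty$. Under every $P^x_\omega$, the process $\varphi(X_k)$ is a square-integrable martingale, and its increments $\Delta_k$ satisfy
$$E^x_\omega\big[\Delta_k^2\,\mathbf 1\{|\Delta_k|>a\}\mid X_0,\dots,X_k\big]=v_a(\eta_k).$$

**(B)** For every $a$, we have $V^a_m/m\to\bar v_a$, $P^0_\omega$-almost surely.

**(C)** There is $c=c(\omega)<\infty$ such that $\sum_{|y|\le L}(C_y+1/\omega_{y,y+1})\le cL$ for all real $L\ge1$.

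Property (A) follows from Lemma 3, applied to all shifts of $\omega$, and the cocycle identity. For square integrability, note that $E^0_\omega v_0(\eta_k)$ has $\mathbb Q$-mean $\sigma^2$, so almost surely it is finite at every shift of $\omega$. Property (B) is Lemma 4. Property (C) follows from (M) and Birkhoff's theorem.

Fix such an $\omega$ and drop it from the notation. No further environments will be discarded. Let $\tau_x=\inf\{k\ge0:X_k=x\}$. Call a sequence $(x_n)$ *reachable* if

$$\liminf_{n\to\infty}P^0[\tau_{x_n}\le Tn]>0\qquad\text{for some }T<\infty.$$

### Step 1. The conclusion of Theorem 1 holds for every reachable sequence $x_n=O(\sqrt n)$.

Fix $a$ and $t,\delta>0$. Put $D_m=V^a_m-m\bar v_a$ and $\tau=\tau_{x_n}$. By (B), $P^0$-almost surely $D_m=o(m)$, and hence $\max_{m\le(T+t)n}|D_m|=o(n)$. The strong Markov property at $\tau$ gives

$$\begin{aligned}
P^0[\tau\le Tn]\;P^{x_n}\big[|D_{\lfloor nt\rfloor}|>\delta n\big]
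&=P^0\big[\tau\le Tn,\ |D_{\tau+\lfloor nt\rfloor}-D_\tau|>\delta n\big]\\
&\le P^0\Big[2\max_{m\le(T+t)n}|D_m|>\delta n\Big]\longrightarrow0.
\end{aligned}$$

The first factor on the left is bounded away from zero for large $n$. Therefore

$$V^a_{\lfloor nt\rfloor}/n\to t\,\bar v_a\qquad\text{in }P^{x_n}\text{-probability}.$$

For $a=0$, this is the first condition in (1) for the martingale $\varphi(X_k)$ under $P^{x_n}$. The second expression in (1) is at most $V^a_{\lfloor nt\rfloor}/n$ once $\varepsilon\sqrt n\ge a$. Letting $n\to\infty$ and then $a\to\infty$ gives the second condition. So the interpolation of $k/n\mapsto(\varphi(X_k)-\varphi(x_n))/(\sigma\sqrt n)$ converges in law to $W$ under $P^{x_n}$.

It remains to remove $\varphi$. Since $\varphi(x_n)=O(\sqrt n)$, the convergence just proved shows that $n^{-1/2}\max_{k\le nt}|\varphi(X_k)|$ is tight. By (A), for each $\delta>0$ there is $b<\infty$ such that $|x-\varphi(x)|\le\delta|\varphi(x)|+b$ for all $x$. Hence, for every $t$,

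$$n^{-1/2}\max_{0\le k\le nt}|X_k-\varphi(X_k)|\to0\qquad\text{in }P^{x_n}\text{-probability}.$$

So $Z^n$ also converges in law to $W$ under $P^{x_n}$.

### Step 2. Every sequence $x_n=O(\sqrt n)$ is reachable.

We bound hitting times by return times, following the classical argument of [1]. Let $x\in\mathbb Z$ and $L\ge\max(1,|x|)$. Consider the chain on $I=[-L,L]\cap\mathbb Z$ that moves like $X$, except that it stays put instead of jumping out of $I$. Write $\tilde E$ for its expectations.

This chain is irreducible, and reversible with respect to $(C_y)_{y\in I}$. By (C), its mean return time to $z\in I$ is at most $cL/C_z$. From $z$, it steps to a neighbour $y=z\pm1\in I$ with probability $\omega_{y,z}/C_z$. Therefore

$$\frac{\omega_{y,z}}{C_z}\,\tilde E^y\tau_z\le\frac{cL}{C_z},\qquad\text{that is,}\qquad \tilde E^y\tau_z\le\frac{cL}{\omega_{y,z}}.$$

Summing along the nearest-neighbour path from $0$ to $x$ and using (C) again gives $\tilde E^0\tau_x\le c^2L|x|$. The two chains can be coupled to agree until $X$ leaves $I$. So, by Markov's inequality, for every integer $N\ge1$,

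$$P^0[\tau_x>N]\le P^0\Big[\max_{k\le N}|X_k|>L\Big]+\frac{c^2L|x|}{N}. \tag{2}$$

Now suppose $|x_n|\le H\sqrt n$ for all $n$, where $H\ge1$. For an integer $T$ with $2\sigma\sqrt T\ge H$, apply (2) with $x=x_n$, $N=Tn$ and $L=2\sigma\sqrt N$.

The constant sequence $0$ is trivially reachable. So Step 1 shows that $Z^N$ converges in law to $W$ under $P^0$. The portmanteau theorem and Doob's inequality then give

$$\limsup_{n\to\infty}P^0[\tau_{x_n}>Tn]\le P\Big[\max_{s\le1}|W_s|\ge2\Big]+\frac{2\sigma c^2H}{\sqrt T}\le\frac14+\frac{2\sigma c^2H}{\sqrt T}.$$

The right side is less than $1$ for large $T$, so $(x_n)$ is reachable.

Steps 1 and 2 together prove Theorem 1. ∎
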